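\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{pr}[thm]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ua}{\mathsf{a}}
\newcommand{\ub}{\mathsf{b}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rank}{rank}

\title[Black box groups in subexponential time]{Order and membership in black box groups in subexponential time}
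\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{black box groups, constructive membership, Suzuki groups, Ree groups, quantum algorithms}

\begin{document}

\begin{abstract}
We give a Las Vegas algorithm for constructive membership testing in black box groups isomorphic to $\Sz(q)$, ${}^3D_4(q)$ or ${}^2F_4(q)$, with $q$ even. Apart from polynomial factors it runs in time $\exp(O(\sqrt{\log q\log\log q}))$, and it uses no oracle other than the black box. Earlier algorithms are exponential in $\log q$.

We deduce that a quantum algorithm can compute the order of an arbitrary black box group of encoding length $n$, and test membership in it, in time $\exp(O(\sqrt{n\log n}))$. The time is polynomial if no composition factor lies in these three families.
\end{abstract}

\maketitle

\section{Introduction}

A black box group \cite{BS84} is a finite group whose elements are encoded by strings of length $n$, with an oracle for multiplication, inversion and equality. Given $G=\gen{X}$, we consider two problems.
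\begin{enumerate}
\item The \emph{constructive membership} problem: decide whether an element $g$ of a black box overgroup lies in $G$, and if it does, write it as a straight line program (SLP) in $X$.
\item The \emph{order} problem: compute $|G|$.
\end{enumerate}

For matrix groups of odd characteristic, both are solvable in randomised polynomial time with oracles for factoring and discrete logarithms \cite{BBS}. Algorithms for individual simple groups, such as those of B\"a\"arnhielm for the Suzuki and small Ree groups \cite{Baa06,Baa14}, use the matrices to find unipotent elements, which are too rare to be found by random search.

In a black box there are no matrices. Odd characteristic can be handled with involution centralisers \cite{BY,HLORW,PW}. In characteristic $2$ it is hard to find any involution. The known polynomial time methods \cite{BK01,KK,LO16} depend on a special identity in $\SL(2,q)$, or on semisimple elements of which a few conjugates generate a smaller group. They leave three families:
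\begin{equation}\label{families}
\Sz(q),\qquad {}^3D_4(q),\qquad {}^2F_4(q),\qquad q \text{ even}.
\end{equation}
The black box algorithms of Bray and B\"a\"arnhielm \cite{BrB} for the first family, and of Kantor and Magaard \cite{KM} for the second, have a factor $q$ in their running time. We know of no black box algorithm designed for the third.

Write $L(q)=\exp(\sqrt{\log q\log\log q})$. Our first result is the following.

\begin{thm}\label{thm:simple}
There is a Las Vegas algorithm that, given a black box group $G=\gen{X}$ isomorphic to a named group in \eqref{families}, and $g\in G$, returns an SLP for $g$ in $X$ of polynomial length. Its expected time complexity is $L(q)^{O(1)}(n|X|)^{O(1)}$. It needs no further oracles, and encodings need not be unique.
\end{thm}

This has a consequence for the problem of recognising simplicity \cite{BB}, which was solved in odd characteristic in \cite{PW}. Let $\Rad(G)$ be the soluble radical.

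\begin{cl}\label{cl:core}
If $G/\Rad(G)$ is a named group in \eqref{families}, then generators for $\Rad(G)$ can be found by a Monte Carlo algorithm within the same time bound. In particular, one can decide whether $G$ is simple.
\end{cl}

For arbitrary black box groups, classical algorithms need exponential time, already in the abelian case \cite{BS84}. Quantum algorithms avoid this obstacle. They run in polynomial time for soluble groups \cite{Wat}, and for groups whose non-abelian composition factors have permutation representations of polynomial degree \cite{IMS}. For all groups, Le Gall, Nishimura and Thakkar \cite{LNT} showed that the order can be \emph{verified} in quantum polynomial time from a classical proof. To our knowledge, no subexponential algorithm for \emph{computing} it was known.

\begin{thm}\label{thm:main}
There is a bounded error quantum algorithm that solves the order and constructive membership problems for every black box group $G=\gen{X}$ with unique encodings, in time $|X|^{O(1)}\exp(O(\sqrt{n\log n}))$.

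The time is polynomial if $G$ has no composition factor in \eqref{families}. Otherwise it is $L(q)^{O(1)}(n|X|)^{O(1)}$, where $q$ is the largest field size of such a factor.
\end{thm}

To prove Theorem \ref{thm:simple} we do not look for an involution. Instead we learn the matrices of the generators. The order of a regular element reveals one bit about its maximal torus, and this bit is a sum of about $\log q$ Frobenius twists of a rational function of the matrix. We linearise most of the terms, and keep the others as functions of unknown matrices. The main step, Theorem \ref{thm:rigid}, shows that the true solution of the resulting system can be deformed only by conjugation. No heuristic assumption about the independence of the equations is needed.

Several ingredients are borrowed. The rational function is a version of Berlekamp's discriminant \cite{Ber}. Linearisation after multiplication by a suitable factor is the algebraic attack of Courtois and Meier \cite{CM}, and our evenly spaced multiplier is the one used for power functions by Nawaz, Gong and Gupta \cite{NGG}. Lemma \ref{lem:rank} is an instance of the partial derivative method \cite{NW}, and the test sets of Lemma \ref{lem:words} are built as in \cite{RS}. Solving equations on a torus and then taking discrete logarithms goes back to \cite{CLO,Baa06}. The passage from simple to arbitrary groups follows the outline of \cite{BB,BBS}.

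Sections \ref{sec:sign} to \ref{sec:white} prepare for the proof of Theorem \ref{thm:simple} in Section \ref{sec:learn}. Section \ref{sec:others} treats the other simple groups, mostly by assembling known algorithms, and Theorem \ref{thm:main} is proved in Section \ref{sec:general}.

\section{Preliminaries}

\subsection{Notation}
For an exceptional simple group $G$ over $\F_q$, of characteristic $p$, we use the following notation.
\begin{itemize}
\item $\K$ is the algebraic closure of $\F_p$, and $\bG$ is a simple algebraic group over $\K$ with a standard Steinberg endomorphism $F$ such that $G=(\bG^F)'$.
\item $\bT$ is the standard maximal torus and $W$ the Weyl group. Roots are written as functions on $\bT$. The root elements are $x_\alpha(\sigma)$, and the root vectors are $e_\alpha\in\Lie(\bG)$.
\item $Q=\sqrt q$ for the Suzuki and Ree groups, and $Q=q$ otherwise.
\end{itemize}
Implied constants are absolute. Groups of bounded order can be listed, so we assume that $q$ is large.

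The \emph{rank} of a function $\phi$ from a monoid to a field is the rank of the matrix $(\phi(uv))_{u,v}$. It is the dimension of the span of the left translates of $\phi$, and also of the right translates. Matrix rank is subadditive, is submultiplicative for entrywise products, and is preserved by field automorphisms.

\subsection{Random elements and kernels}
Nearly uniform random elements, with SLPs of polynomial length, can be constructed in polynomial time \cite{Bab}. Normal closures and derived series can be constructed in Monte Carlo polynomial time \cite[Chapter 2]{Ser}. Hence we can test whether $g\in\Rad(G)$, by testing whether its normal closure is soluble.

\begin{lem}\label{lem:kernel}
Let $M\trianglelefteq G=\gen{X}$. Suppose that a procedure, given $g\in G$, returns an SLP in $X$ with value $g'\in gM$, and that the distribution of the SLP depends only on $gM$. Then $O(n)$ calls give generators for $M$ with high probability.
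\end{lem}
\begin{proof}
If $g$ is uniform in $G$ then, given $gM$ and $g'$, the element $g^{-1}g'$ is uniform in $M$. Subgroup chains in $M$ have length at most $n$.
\end{proof}

\subsection{Polynomial equations}
We use the decomposition algorithm of Chistov and Grigoriev \cite{Chi,Gri}, with randomised factorisation of univariate polynomials, in the following form.

\begin{thm}\label{thm:solve}
Given polynomials of degree at most $D$ over a finite field, in a bounded number of variables, one can find a point on each absolutely irreducible component of their zero set. The algorithm is randomised, and its time is polynomial in $D$ and the size of the input. The points lie over extensions of degree $D^{O(1)}$.
\end{thm}

\subsection{Generation, diameter and density}
We need three known facts.

\begin{thm}\label{thm:facts}
Let $G$ be an exceptional simple group, with $\bG$ in a representation of bounded dimension and bounded weights.
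\begin{enumerate}
\item Two random elements generate $G$ with probability $1-o(1)$ \cite{LSh}.
\item There is $\Delta=(\log q)^{O(1)}$ such that every connected Cayley graph of $G$ has diameter at most $\Delta$ \cite{BGT,PS}.
\item A polynomial of degree $j$ over $\K$ in the matrix entries, which is not identically zero on $\bG$, vanishes on a proportion $O(j/Q)$ of $G$ \cite[Section 5]{BGGT}.
\end{enumerate}
\end{thm}

\section{The sign of a regular element}\label{sec:sign}

In this section $G$ is one of the groups \eqref{families}. We take $\bG\leqslant\SL(V)$ to be, respectively, $\mathrm{Sp}_4$ on its natural module, the adjoint group $D_4$ on its irreducible module of dimension $26$, or $F_4$ on its module of dimension $26$. Then $G=\bG^F$ is absolutely irreducible on $V$ and has trivial Schur multiplier. The embedding is defined over $\F_2$, and the map $\varphi$ that squares matrix entries preserves $G$. Put $q=2^m$ for ${}^3D_4(q)$, and $q=2^{2m+1}$ in the other cases.

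Define functions on $\bT$ by
\[
\delta=\prod_{\alpha>0}(\alpha^{1/2}+\alpha^{-1/2}),\qquad
r=\sum_{\alpha>0}\frac{1}{\alpha+\alpha^{-1}}.
\]
For the Suzuki and Ree groups, let $r_0$ be the part of $r$ that comes from the long roots. For ${}^3D_4(q)$, let $r_0=0$.

Half the sum of the positive roots is a character of $\bT$ in all three cases. So $\delta$, $f=\delta^2r$ and $f_0=\delta^2r_0$ are regular on $\bT$, and they are $W$-invariant because the characteristic is $2$. By \cite[Theorem 6.1]{Ste} they extend to regular class functions on $\bG$, which are $\F_2$-linear combinations of characters of rational modules. We regard them as polynomials over $\F_2$ in the matrix entries, of degree at most a constant $c$. An element $g$ has $\delta(g)\neq0$ exactly when it is regular semisimple, and we then call it \emph{regular}.

Define $\chi:G\to\F_2$ as follows. In $\Sz(q)$, let $\chi(g)=0$ if $g^{q-1}=1$. In the other two groups, let $\chi(g)=0$ if $g^{q^3-1}=1$ or $g^{(q^3+1)(q^6+1)}=1$. In all remaining cases let $\chi(g)=1$. The black box can evaluate $\chi$ with $O(\log q)$ operations.

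\begin{pr}\label{pr:sign}
If $g\in G$ is regular, then
\[
\chi(g)=r_0(g)+\sum_{i=1}^{m}r(g)^{2^i}.
\]
\end{pr}
\begin{proof}
The element $g$ is conjugate in $\bG$ to some $y\in\bT$ with $F(y)=y^w$, where $w\in W$ is the type of the maximal torus $T$ containing $g$. We show that both sides equal the length $l(w)$ modulo $2$.

By \cite[Proposition 7.5.2]{Car}, $l(w)$ is odd exactly when the relative ranks of $G$ and $T$ have different parities. In $\Sz(q)$ this means that $|T|$ divides $q^2+1$, and otherwise $|T|=q-1$.

The other two groups have relative rank $2$, and their tori are listed in \cite{DM,Shi}. Those of relative rank $0$ or $2$ have exponent dividing one of the coprime numbers $q^3-1$ and $(q^3+1)(q^6+1)$. Those of relative rank $1$ are
\begin{align*}
&C_{q^3-1}\times C_{q+1},\quad C_{q-1}\times C_{q^3+1} &&\text{in }{}^3D_4(q),\\
&C_{q-1}\times C_{q+1},\quad C_{q-1}\times C_{q\pm\sqrt{2q}+1} &&\text{in }{}^2F_4(q).
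\end{align*}
Each of these lies in a subgroup $\SL(2,q^3)\times\SL(2,q)$, $\SL(2,q)^2$ or $\Sz(q)^2$, with one cyclic factor in each direct factor. Both components of a regular element are therefore non-trivial, and it has $\chi=1$. Thus $\chi(g)=l(w)$.

Now let $\psi=\sum_{\alpha>0}(1+\alpha)^{-1}$. In characteristic $2$,
\[
\frac1{1+\alpha^{-1}}=\frac1{1+\alpha}+1,\qquad
\frac1{(1+\alpha)^2}+\frac1{1+\alpha}=\frac1{\alpha+\alpha^{-1}}.
\]
The first identity gives $\psi(F(y))+\psi(y)=l(w)$. For ${}^3D_4(q)$ we have $\psi\circ F=\psi^{2^m}$, so the second identity gives $l(w)=\sum_{i=0}^{m-1}r(g)^{2^i}$. Squaring yields the formula.

For the Suzuki and Ree groups, put $r_1=r+r_0$. Composition with $F$ takes the positive long roots to the $2^{m+1}$th powers of the positive short roots, and the positive short roots to the $2^m$th powers of the positive long roots. Hence
\[
l(w)=\sum_{i=0}^{m}r_1(g)^{2^i}+\sum_{i=0}^{m-1}r_0(g)^{2^i}.
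\]
Square this, and use $r_1(g)^{2^{m+1}}=r_0(F(g))=r_0(g)$.
\end{proof}

The next three lemmas will be used to rule out deformations.

\begin{lem}\label{lem:root}
A $\K G$-submodule of $\Lie(\bG)$ that contains a non-scalar matrix contains some $e_\alpha$.
\end{lem}
\begin{proof}
Since $q$ is large, the roots restrict to distinct non-trivial characters of $\bT^F$. A submodule that contains no $e_\alpha$ is therefore centralised by $\bT^F$, and hence by the simple group $G$. By Schur's lemma it consists of scalars.
\end{proof}

\begin{lem}\label{lem:curve}
For every root $\alpha$ there is $g_0\in\bG$ such that, on the curve $\sigma\mapsto x_\alpha(\sigma)g_0$ and at $\sigma=0$, the function $\delta$ has a simple zero, $r+\sigma^{-2}$ is regular, and $r_0$ has a pole of order at most $2$.
\end{lem}
\begin{proof}
Choose $y\in\bT$ with $\alpha(y)=1$ and $\beta(y)\neq1$ for all roots $\beta\neq\pm\alpha$, and let $g_0=x_{-\alpha}(1)y$. The element $y$ centralises the root $\SL_2$ of $\alpha$, in which $x_\alpha(\sigma)x_{-\alpha}(1)$ has trace $\sigma$. So the semisimple part of $x_\alpha(\sigma)g_0$ is conjugate to $\alpha^\vee(\mu)y$, where $\mu+\mu^{-1}=\sigma$. On this element $\alpha+\alpha^{-1}=\sigma^2$, while every other $\beta+\beta^{-1}$ is non-zero at $\mu=1$. Since $\delta^2=\prod_{\beta>0}(\beta+\beta^{-1})$, the claims follow.
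\end{proof}

\begin{lem}\label{lem:rank}
Let $\Psi$ be a polynomial function on $\bG$ of degree $o(2^m)$. Suppose that $\Psi(x_\alpha(\sigma)g_0)$ has a zero of order exactly $\nu$ at $\sigma=0$, and that at least $t$ binary digits of $\nu$ are $1$. Then the restriction of $\Psi$ to $G$ has rank at least $2^t$.
\end{lem}
\begin{proof}
A minor $\det(\Psi(u_iv_j))$ has degree at most $\deg\Psi$ in each of the arguments $u_i,v_j$ separately. If it vanishes for all arguments in $G$, then it vanishes for all arguments in $\bG$, by Theorem \ref{thm:facts}(3) applied to one argument at a time. So $\Psi$ has the same rank on $G$ as on $\bG$.

This rank is at least the dimension of the span of the translates of the polynomial $\Psi(x_\alpha(\sigma)g_0)$. The span contains all its Hasse derivatives. If $\binom{\nu}{i}$ is odd, the $i$th derivative vanishes to order exactly $\nu-i$. These derivatives are linearly independent, and by Lucas' theorem there are at least $2^t$ of them.
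\end{proof}

\section{Functions on words}\label{sec:words}

Keep the notation of Section \ref{sec:sign}, and let $d=\dim V$ and $\ell=20\Delta^2$. A \emph{word} is an element of the free monoid on six letters $\xi_1^{\pm1},\xi_2^{\pm1},\xi_3^{\pm1}$. It is \emph{short} if its length is at most $\ell$. Its value at a triple $\zeta$ of invertible matrices is written $w(\zeta)$.

Let $w(\mathsf X)$ be the value of $w$ at six independent generic $d\times d$ matrices, one for each letter. Let $P$ be a monomial of degree at most $j$ in the entries of one matrix, and let $\mu$ be a monomial of degree at most $j\ell$ in the generic entries. These define a function
\[
w\mapsto\text{the coefficient of $\mu$ in $P(w(\mathsf X))$},
\]
and we let $\cF_j$ be the $\F_2$-span of all such functions. A product of spaces of functions means the span of the pointwise products.

\begin{lem}\label{lem:words}
Let $E$ be a field of characteristic $2$, let $\cH=\cF_{j_1}\cdots\cF_{j_s}$, and let $M=\prod_i (j_i\ell)$.
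\begin{enumerate}
\item If $P$ is a polynomial over $E$ of degree at most $j$ and $\zeta\in\GL(d,E)^3$, then $w\mapsto P(w(\zeta))$ agrees on short words with an element of $E\otimes\cF_j$.
\item $\cH$ has an explicit spanning set of size $M^{O(1)}$, and every element of $E\otimes\cH$ has rank at most $\dim\cH$.
\item In time $M^{O(1)}$ one can construct a \emph{test set} for $\cH$: a set $\cW$ of short words such that every element of $E\otimes\cH$ that vanishes on $\cW$ vanishes on all short words.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), substitute the entries of the $\zeta_i^{\pm1}$ into $P(w(\mathsf X))$.

The number of variables is bounded, so $\cF_j$ has $(j\ell)^{O(1)}$ defining functions, and their products span $\cH$. Let $v(w)$ be the vector of values of these products at $w$. For each letter $\xi$, expanding $P(w(\mathsf X)\xi(\mathsf X))$ gives an explicit matrix $L_\xi$ with $v(w\xi)=v(w)L_\xi$ for all $w$. Thus $\cH$ is closed under right translation, which proves (2).

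For (3), let $\cW_0$ consist of the empty word. From the words $w$ and $w\xi$, with $w\in\cW_i$ and $\xi$ a letter, select a subset $\cW_{i+1}$ whose vectors form a basis of their span. By induction, $v(\cW_i)$ spans the vectors of all words of length at most $i$. Take $\cW=\cW_\ell$.
\end{proof}

\section{Membership testing in a matrix representation}\label{sec:white}

In this section $G$ is any exceptional simple group other than ${}^2G_2(q)$. The module $V$ is either the one in Section \ref{sec:sign}, or the irreducible module whose highest weight is the highest root. We identify $\bG$ with its image in $\GL(V)$. Many cases of the next result follow from \cite{Baa06,LO16}, but we need all of them.

\begin{pr}\label{pr:white}
Assume a discrete logarithm oracle for $\F_q$. There is a Las Vegas polynomial time algorithm that, given generators for a $\GL(V)$-conjugate of $G$ over a finite field, and an element $g$ of this conjugate, writes $g$ as an SLP. The length of the SLP is polynomial in $\log q$ and the number of generators.
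\end{pr}
\begin{proof}
The algorithm makes no use of the standard basis, so in its analysis we may assume that the conjugate is $G$ itself.

Let $\epsilon=2$ for the Suzuki and Ree groups, and $\epsilon=1$ otherwise. Delete an $F$-orbit of $\epsilon$ nodes from the Dynkin diagram (the two middle nodes for ${}^2F_4$). Let $\bS$ be the connected centre of the resulting Levi subgroup. Then $\dim\bS=\epsilon$, and $S=\bS^F$ is cyclic of order $q-1$. If $\epsilon=2$, then in suitable coordinates $S=\{(\mu,\mu^{\sqrt{2q}}):\mu\in\F_q^\times\}$. A Coxeter torus $T$ of the Levi subgroup contains $S$, and the index $\iota=[T:S]$ is a fixed polynomial in $q$ that does not vanish at $1$. So $\gcd(\iota,q-1)$ is bounded. Let $\nu=(\dim\bG)/\epsilon$, so that $|G|\asymp q^\nu$.

The algorithm has three steps.
\begin{enumerate}
\item Let $y$ be the $\iota$th power of a random element. With probability $\gg1/\log\log q$, the group $\gen{y}$ is conjugate to a subgroup of bounded index in $S$, and we may assume that $y\in S$. Distinct weights of $\bS$ on $V$ then take distinct values on $y$. Compute the eigenspaces of $y$, and guess their weights from the boundedly many possibilities. This gives $\bS$ as an explicit group of matrices.
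\item Choose random $g_1,\dots,g_\nu,x\in G$, and define
\[
\Theta:\bS^\nu\to\bG,\qquad (t_1,\dots,t_\nu)\mapsto t_1^{g_1}\cdots t_\nu^{g_\nu}.
\]
Apply Theorem \ref{thm:solve} to $\Theta^{-1}(gx)$. The output includes all isolated points.
\item If one of the points lies in $\gen{y}^\nu$, write its coordinates as powers of $y$ using the oracle, and return the resulting SLP for $g$.
\end{enumerate}

We claim that $\Theta$ is dominant with probability $1-o(1)$. Let $\mathbf X_i$ be the closure of $\bS^{g_1}\cdots\bS^{g_i}$. It is irreducible and $F$-stable, and has bounded degree. Suppose that $\mathbf X_i\neq\bG$. The conjugates of $\bS$ generate $\bG$, so the condition $\mathbf X_i\bS^{u}\subseteq\mathbf X_i$ on $u$ defines a proper subvariety of bounded degree. By Theorem \ref{thm:facts}(3), $\dim\mathbf X_{i+1}>\dim\mathbf X_i$ with probability $1-o(1)$. This proves the claim if $\epsilon=1$.

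If $\epsilon=2$, then $F^2$ is the $q$-power Frobenius map. So the degree of $F$ on $\mathbf X_i$ is an integer whose square is $q^{\dim\mathbf X_i}$. Since $q$ is not a square, all these dimensions are even. Each increase is therefore by $2$, and the claim follows again.

Suppose that $\Theta$ is dominant. Its source and target have the same dimension, so the points that are not isolated in their fibres lie in a hypersurface of bounded degree. This contains $o(q^\nu)$ points of $S^\nu$, since its equation becomes a non-zero polynomial of degree $O(\sqrt q)$ in the parameters $\mu$. By B\'ezout's theorem, each fibre has boundedly many isolated points. Hence a positive proportion of the elements of $G$ have an isolated preimage in $\gen{y}^\nu$, and step (3) succeeds with probability $\gg1$.
\end{proof}

\section{Learning a matrix representation}\label{sec:learn}

We return to the groups \eqref{families}. Let $x_1,x_2$ be random elements of the black box group, and let $x_3=g$. Fix an isomorphism with the matrix group $G$ of Section \ref{sec:sign}; the algorithm does not know it. For a word $w$, write $\bar w=w(x_1,x_2,x_3)\in G$.

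\subsection{The linear system}
Let $A$ be a large integer constant, to be chosen in the proof of Theorem \ref{thm:rigid}. Put
\[
k=\lceil\sqrt{m\log m}\,\rceil,\qquad s=\lfloor m/k\rfloor-A,\qquad h=sk,\qquad K=2^{m-h+1}.
\]
Thus $Ak\leqslant m-h<(A+1)k$. We split the sum in Proposition \ref{pr:sign} at position $h$:
\begin{equation}\label{eq:split}
C=r_0+\sum_{i=1}^{h-1}r^{2^i},\qquad B=\sum_{i=0}^{m-h}r^{2^i},\qquad \chi=C+B^{2^h}.
\end{equation}
The last equation holds on the regular elements of $G$. Note that $\delta^KB$ is a polynomial. Define
\[
b=\prod_{j=1}^{s-1}\delta^{2^{jk}},\qquad a=C\,\delta^{2^h}b,\qquad \cU=\cF_{c2^k}\,(\cF_c)^{s-1}.
\]

\begin{lem}\label{lem:ab}
On short words, the functions $w\mapsto a(\bar w)$ and $w\mapsto b(\bar w)$ agree with elements of $\K\otimes\cU$. The spanning set of $\cU$ has size $D=2^{O(k)}$, where the implied constant does not depend on $A$.
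\end{lem}
\begin{proof}
If $P$ is a polynomial over $\F_2$, then $P(\bar w)^{2^i}=P(w(\varphi^i(x_1,x_2,x_3)))$. So Lemma \ref{lem:words}(1) applies to every power $P^{2^i}$, with $j=\deg P$. This deals with $b$.

Group the $h$ terms of $C$ into $s$ consecutive blocks of length $k$. Then $C=\sum_{j=0}^{s-1}C_j^{2^{jk}}$, where each $\delta^{2^k}C_j$ is a polynomial of degree at most $c2^k$. Hence
\[
a=\sum_{j=0}^{s-1}\bigl(\delta^{2^k}C_j\bigr)^{2^{jk}}\prod_{1\leqslant i\leqslant s,\ i\neq j+1}\delta^{2^{ik}},
\]
which has the required form. Finally, $\log D=O(k+s\log\ell)=O(k)$, because $s\leqslant m/k$ and $\log\ell=O(\log m)$.
\end{proof}

Let $\cW$ be a test set for $(\cU\,\cF_{2cK})^2$. For $\zeta\in\bG^3$, consider the following linear equations in two unknown functions $\ua,\ub\in\K\otimes\cU$:
\begin{equation}\label{eq:system}
\delta(w(\zeta))^K\Bigl(\ua(w)+\bigl(\chi(\bar w)+B(w(\zeta))\bigr)\,\delta(w(\zeta))\,\ub(w)\Bigr)=0,\qquad w\in\cW.
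\end{equation}
Let $H(\zeta)$ be their coefficient matrix with respect to the spanning set of $\cU$. Its entries are polynomials in $\zeta$ over $\F_2$, and the row of $w$ is divisible by $\delta(w(\zeta))$.

Put $z=\varphi^h(x_1,x_2,x_3)$. When $\zeta=z$, the functions of Lemma \ref{lem:ab} solve \eqref{eq:system}. Indeed, if $\bar w$ is regular then the equation follows from \eqref{eq:split}, and otherwise the row of $w$ is zero.

\subsection{Main algorithm}\label{sec:algorithm}
The algorithm for Theorem \ref{thm:simple} is the following.
\begin{enumerate}
\item Choose $x_1,x_2$ at random, as SLPs in $X$.
\item Construct $\cW$. Use the black box to find $\chi(\bar w)$ for all $w\in\cW$, and write down $H$.
\item For each $\varrho\leqslant2D$, find a point on every irreducible component of
\[
\Omega_\varrho=\{\zeta\in\bG^3:\rank H(\zeta)\leqslant\varrho\}.
\]
\item For each point $\zeta$ found, try to write $\zeta_3$ as an SLP in $\zeta_1,\zeta_2$. Use Proposition \ref{pr:white}, stopping it when its time bound is exceeded.
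\item Evaluate each SLP at $x_1,x_2$ in the black box. If one has value $g$, return it. Otherwise start again.
\end{enumerate}

\subsection{Correctness and complexity}

\begin{thm}\label{thm:rigid}
Let $A$ be sufficiently large, and suppose that $\gen{x_1,x_2}=G$. Let $\varrho=\rank H(z)$, and let $\cY$ be an irreducible component of $\Omega_\varrho$ that contains $z$. Then every point of $\cY$ is $\GL(V)$-conjugate to $z$.
\end{thm}
\begin{proof}
Let $\Gamma$ be the free group on $\xi_1,\xi_2,\xi_3$, and let $N$ be the kernel of $w\mapsto\bar w$. It is enough to show that $y(\zeta)=1$ for all $y\in N$ and $\zeta\in\cY$. For then every point of $\cY$ defines a representation of $G$. The characteristic polynomial of $w(\zeta)$ takes finitely many values on $\cY$, so it is constant. Since $V$ is irreducible, the Brauer--Nesbitt theorem gives the result.

Suppose instead that some relation fails on $\cY$. Choose an irreducible curve in $\cY$ through $z$ on which it fails, and normalise the curve. This gives $\zeta\in\bG(\K[[\tau]])^3$ with $\zeta\equiv z\pmod\tau$ and $\rank H(\zeta)=\varrho$, and with $y(\zeta)\neq1$ for some $y\in N$.

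\smallskip
\emph{Step 1: the solution lifts.}
The kernel of $H(\zeta)$ is a direct summand of $\K[[\tau]]^{2D}$, of rank $2D-\varrho$. It therefore reduces onto the kernel of $H(z)$. So \eqref{eq:system} has a solution
\[
\ua=\sum_i\ua_i\tau^i,\qquad \ub=\sum_i\ub_i\tau^i,\qquad \ua_i,\ub_i\in\K\otimes\cU,
\]
with $\ua_0(w)=a(\bar w)$ and $\ub_0(w)=b(\bar w)$ for all short $w$.

Let $\omega=\delta^{2^h(K+1)}b$. Everywhere on $G$ we have
\[
\omega\chi=\delta^{2^hK}a+(\delta^{K+1}B)^{2^h}b.
\]
This follows from \eqref{eq:split} at regular elements, and both sides vanish at the others. Hence $\omega(\bar w)$ and $(\omega\chi)(\bar w)$ agree on short words with elements of $\K\otimes\cU\cF_{2cK}$. The left side of \eqref{eq:system}, multiplied by $\omega(\bar w)$, thus agrees on short words with an element of $\K((\tau))\otimes(\cU\cF_{2cK})^2$. It vanishes on $\cW$, and so on all short words. Therefore
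\begin{equation}\label{eq:all}
\ua(w)=\bigl(\chi(\bar w)+B(w(\zeta))\bigr)\,\delta(w(\zeta))\,\ub(w)
\end{equation}
for every short word $w$ such that $\bar w$ is regular.

\smallskip
\emph{Step 2: the first failure of a relation.}
A scalar matrix over $\K[[\tau]]$ that has determinant $1$ and reduces to the identity is the identity. So there is a largest $e\geqslant1$ such that $y(\zeta)$ is scalar modulo $\tau^e$ for all $y\in N$. By Schreier's lemma, $N$ is generated by words of length at most $2\Delta+1$. One of them, $y_0$ say, satisfies
\[
y_0(\zeta)\equiv\lambda(1+\tau^eY)\pmod{\tau^{e+1}},
\]
where $\lambda$ is a scalar and $Y$ is a non-scalar matrix over $\K$. For every word $u$,
\begin{equation}\label{eq:Z}
[y_0,u](\zeta)\equiv1+\tau^eZ_u\pmod{\tau^{e+1}},\qquad Z_u=Y+Y^{u(z)}\in\Lie(\bG).
\end{equation}
As $u$ runs over the words of length at most $\Delta$, the element $u(z)$ runs over $G$. So these $Z_u$ span a $G$-submodule $\mathfrak m$ of $\Lie(\bG)$. If they were all scalar, then $u(z)\mapsto Z_u$ would be a homomorphism from the perfect group $G$ to $\K$. It would be zero, and $Y$ would be scalar. Hence $\mathfrak m$ contains a root vector $e_\alpha$, by Lemma \ref{lem:root}.

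The image of $\Gamma$ in $\GL(d,\K[\tau]/\tau^e)$ is a central extension of $G$. The Schur multiplier is trivial, so the image of $\Gamma'$ maps isomorphically to $G$. Let $w\in\Gamma'$ with $\bar w$ regular. Then $w(\zeta)$ has odd order modulo $\tau^e$. A matrix of odd order over $\K[\tau]/\tau^e$ is diagonalisable with eigenvalues in $\K$, so its trace lies in $\K$. Since $\delta$ and $f$ are linear combinations of characters, it follows that
\begin{equation}\label{eq:constant}
\delta(w(\zeta))\equiv\delta(w(z)),\qquad r(w(\zeta))\equiv r(w(z))\pmod{\tau^e}.
\end{equation}

\smallskip
\emph{Step 3: a function of small rank.}
For $w$ as in \eqref{eq:constant}, let $\dot\delta(w)$ and $\dot r(w)$ be the coefficients of $\tau^e$ in $\delta(w(\zeta))$ and $r(w(\zeta))$. The coefficient of $\tau^e$ in $B(w(\zeta))$ is also $\dot r(w)$, because the other terms of $B$ are squares. If $w$ is short, then the coefficient of $\tau^e$ in \eqref{eq:all} is
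\begin{equation}\label{eq:first}
\ua_e(w)=C\delta^{2^h}\,\ub_e(w)+\bigl(C\,\dot\delta(w)+\delta^{2^h}\dot r(w)\bigr)\,b,
\end{equation}
where $C$, $\delta$ and $b$ are evaluated at $\bar w$.

For $Z\in\Lie(\bG)$ and a function $\phi$ on $\bG$, let $(Z\phi)(g)$ be the coefficient of $\varepsilon$ in $\phi((1+\varepsilon Z)g)$, where $\varepsilon^2=0$. Fix $u$ of length at most $\Delta$, and put $y=[y_0,u]$ and $Z=Z_u$. Then $y\in N\cap\Gamma'$, and \eqref{eq:Z} gives
\[
\dot\delta(yw)+\dot\delta(w)=(Z\delta)(w(z)),\qquad \dot r(yw)+\dot r(w)=(Zr)(w(z)).
\]

Let $t=(A-1)k$, and define
\[
\Psi_Z=\delta^{2^{h+t}}b^2\Bigl(C\cdot(Z\delta)\circ\varphi^h+\delta^{2^h}\cdot(Zr)\circ\varphi^h\Bigr).
\]
Since $Zr=Zf/\delta^2$, the bracket has denominator $\delta^{2^h}$. Hence $\Psi_Z$ is a polynomial divisible by $\delta$. Its degree is $O(2^{h+t})=O(2^{m-k})$, and it depends linearly on $Z$.

Add the equations \eqref{eq:first} for $w$ and $yw$, and multiply by $\delta^{2^{h+t}}b$. We obtain
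\begin{equation}\label{eq:psi}
\Psi_Z(\bar w)=\delta(\bar w)^{2^{h+t}}\Bigl(b(\bar w)\bigl(\ua_e(yw)+\ua_e(w)\bigr)+a(\bar w)\bigl(\ub_e(yw)+\ub_e(w)\bigr)\Bigr).
\end{equation}
This holds for all $w\in\Gamma'$ such that $yw$ is short, since both sides are zero when $\bar w$ is not regular.

The conjugates of $[x_1,x_2]$ generate $G$, and they are values of words in $\Gamma'$ of length at most $2\Delta+4$. So for each element of $G$ we can choose a word in $\Gamma'$ of length at most $\Delta(2\Delta+4)$ that represents it. If $v$ and $v'$ are two such words, then $yvv'$ is short. Put $w=vv'$ in \eqref{eq:psi}, and regard each term as a matrix indexed by $v$ and $v'$. The power of $\delta$ has bounded rank, being a Frobenius twist of $\delta$. The other six functions have rank at most $D$, by Lemmas \ref{lem:words}(2) and \ref{lem:ab}. So $\Psi_Z$ has rank $O(D^2)$ on $G$. As $\dim\mathfrak m$ is bounded, the same is true for every $Z\in\mathfrak m$.

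\smallskip
\emph{Step 4: the same function has large rank.}
Take $Z=e_\alpha$. It is defined over $\F_2$, so $(Z\delta)\circ\varphi^h=(Z\delta)^{2^h}$, and similarly for $r$. On the curve of Lemma \ref{lem:curve}, $Z$ acts as $d/d\sigma$. At $\sigma=0$ the function $Z\delta$ is non-zero, and $Zr$ is regular because $\sigma^{-2}$ has derivative zero. The function $C$ has a pole of order exactly $2^h$, which comes from its last term. So $\Psi_Z$ vanishes to order exactly
\[
(2^{h+t}-2^h)+2\sum_{j=1}^{s-1}2^{jk}.
\]
The second summand is less than $2^h$, so the binary digits in positions $h,\dots,h+t-1$ are all $1$. By Lemma \ref{lem:rank}, $\Psi_Z$ has rank at least $2^{(A-1)k}$ on $G$. But $D=2^{O(k)}$, with a constant independent of $A$. For large $A$ this contradicts Step 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
Use the algorithm of Section \ref{sec:algorithm}, with $A$ now fixed. Its output is checked in the black box, so it is Las Vegas. With probability $1-o(1)$ the elements $x_1,x_2$ generate $G$. By Theorem \ref{thm:rigid}, one of the points found in step (3) is then conjugate to $z$. At that point Proposition \ref{pr:white} succeeds with high probability. An SLP for $\zeta_3$ in $\zeta_1,\zeta_2$ is then also an SLP for $g$ in $x_1,x_2$.

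By Lemma \ref{lem:words}, $H$ can be constructed in time $2^{O(k)}$. Its size and its degree are $2^{O(k)}$, and it involves a bounded number of variables. Hence its minors of size $\varrho+1$ span a space of dimension $2^{O(k)}$.

This space is also spanned by the polynomials $\det(M_1HM_2)$, where $M_1$ and $M_2$ are constant matrices with $\varrho+1$ rows and $\varrho+1$ columns respectively. Choose them at random over a field with more than $4(\varrho+1)$ elements. By the Schwartz--Zippel lemma, the determinant lies outside any given proper subspace with probability at least $1/2$. So $2^{O(k)}$ such determinants, computed by interpolation, define $\Omega_\varrho$ inside $\bG^3$ with high probability.

By Theorem \ref{thm:solve}, step (3) now takes time $2^{O(k)}=L(q)^{O(1)}$. Discrete logarithms in $\F_q$ take expected time $L(q)^{O(1)}$ \cite{Pom}, so the same bound holds for step (4).
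\end{proof}

\begin{proof}[Proof of Corollary \ref{cl:core}]
The membership test for $\Rad(G)$ makes $G/\Rad(G)$ a black box group. Apply Theorem \ref{thm:simple} to it, and then use Lemma \ref{lem:kernel}.
\end{proof}

\section{The other simple groups}\label{sec:others}

For a black box group of Lie type in characteristic $p$, a \emph{torus oracle} computes discrete logarithms in its cyclic subgroups of order prime to $p$.

\begin{thm}\label{thm:others}
Let $G=\gen{X}$ be a named non-abelian simple black box group, not in \eqref{families}. Assume oracles for factoring, for element orders and for discrete logarithms in finite fields. If $G$ is of Lie type over $\F_q$, assume also a torus oracle. Then any $g\in G$ can be written as an SLP in $X$ in Las Vegas polynomial time. The torus oracle is not needed when $q$ is bounded by a fixed power of $n$.
\end{thm}
\begin{proof}
The alternating groups are covered by \cite{BLNPS}. When $q$ is polynomially bounded, the classical groups are covered by \cite{KS}, and the exceptional groups can be listed, as can the sporadic groups. There remain four cases.

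\smallskip
\emph{The groups $\PSL(2,q)$.} For even $q$, constructive recognition is given in \cite{KK}. For odd $q$, we use the theorem of \cite{HLORW}: in a simple black box group of Lie type and odd characteristic, with an order oracle, constructive membership reduces in Monte Carlo polynomial time to three instances in involution centralisers. Here the centralisers are dihedral, so the torus oracle solves those instances.

Moreover, \cite{BY} constructs a polynomial time isomorphism from the standard copy of $\PSL(2,q)$ to the black box group. Constructive membership with respect to the images of the standard generators gives its inverse. So we have constructive recognition of $\PSL(2,q)$, and hence of $\SL(2,q)$, for all $q$.

\smallskip
\emph{Classical groups.} The algorithms of \cite{BK01,Bro03,BK06,Bro08} recognise these constructively in polynomial time, given constructive recognition of subgroups of type $A_1$, and discrete logarithms in cyclic groups of order $q\pm1$. Both are now available.

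\smallskip
\emph{Small Ree groups.} The involution centralisers are $C_2\times\PSL(2,q)$, so \cite{HLORW} reduces this case to the first.

\smallskip
\emph{Other exceptional groups.} We first need a long root subgroup $\SL(2,q)$. Liebeck and O'Brien construct one in polynomial time. As stated in \cite[Section 1]{LO16}, that construction is black box once classical groups of bounded rank have black box recognition algorithms, except for $E_8(q)$ with $q$ even.

In that group, a torus of order $(q+1)(q-1)^7$ lies in $\SL(2,q)\times E_7(q)$. So with probability $\gg1/\log\log q$, the $(q-1)$th power of a random element has order $q+1$ and lies in a long root $\SL(2,q)$. By \cite[Proposition 3.2]{LO16}, two random conjugates of it generate a subsystem subgroup $D_4^{\pm}(q)$ with probability at least $1/6-O(1/q)$. Recognising this classical group gives the required subgroup.

After recognising the long root $\SL(2,q)$, we may assume that we can construct the elements $x_\alpha(\lambda)$, where $\alpha$ is the highest root and $\lambda\in\F_q$. For $u\in G$, let $\kappa(u)\in\F_q$ be the coefficient of $e_{-\alpha}$ in $e_\alpha^u$. We show how to compute $\kappa(u)$.

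Write $u=u_1n_0u_2$, where $u_1$ lies in the Borel subgroup, $n_0$ normalises $\bT$, and $u_2$ lies in the unipotent radical of the Borel subgroup. Then $x_\alpha(1)^{u_1n_0}=x_\beta(\gamma)$ and $e_\alpha^{u_1n_0}=\gamma e_\beta$, for some root $\beta$ and some $\gamma\neq0$. Since $u_2$ centralises $x_\alpha(\lambda)$, the element $x_\alpha(\lambda)x_\alpha(1)^u$ is conjugate to $x_\alpha(\lambda)x_\beta(\gamma)$.

If $\beta\neq-\alpha$, then this element is unipotent and $\kappa(u)=0$. If $\beta=-\alpha$, then $\kappa(u)=\gamma$. The two root groups then generate a group $\SL(2,q)$, in which the element has trace $2+\lambda\kappa(u)$. The order oracle distinguishes the two cases. In the second, recognising this $\SL(2,q)$ gives the traces up to a field automorphism. Taking $\lambda$ to be first $1$ and then a generator of $\F_q$ determines both the automorphism and $\kappa(u)$.

The function $\kappa$ is a non-zero matrix coefficient of the irreducible module $V$ with highest weight $\alpha$. Let $d=\dim V$. For random $u_1,\dots,u_d,v_1,\dots,v_d\in G$, put $\Lambda(u)=(\kappa(u_iuv_j))_{i,j}$. By irreducibility, a random translate of a non-zero vector avoids a given proper subspace with probability at least $1/d$. So $\Lambda(1)$ is invertible with probability $\gg1$. In that case $u\mapsto\Lambda(u)\Lambda(1)^{-1}$ is the representation on $V$, in some basis. Evaluate it at $X$ and $g$, apply Proposition \ref{pr:white}, and check the SLP in the black box.
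\end{proof}

\section{Arbitrary black box groups}\label{sec:general}

\subsection{Known algorithms}
Let $G=\gen{X}$ have unique encodings, and let $R=\Rad(G)$. The following tasks take quantum polynomial time.
\begin{itemize}
\item Factoring integers, finding orders of elements of $G$, and finding discrete logarithms in finite fields \cite{Sho}.
\item For a soluble subgroup $M$ given by generators: computing its order, testing membership constructively, and decomposing $M/M'$. One can also prepare the uniform superposition $|M\rangle$ over its elements, with exponentially small error \cite{Wat,IMS}.
\item Computing orders and discrete logarithms in a quotient group whose elements are represented by mutually orthogonal quantum states, when these can be prepared coherently from coset representatives \cite{IMS}.
\end{itemize}
Given factorised element orders, the following are classical Monte Carlo polynomial time.
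\begin{itemize}
\item Constructing generators, modulo $R$, for the simple factors $T_1,\dots,T_j$ of the socle of $G/R$, together with the permutation action of $G$ on these factors and generators for its kernel $P$ \cite{BB,BBS}.
\item Finding the names of the $T_i$ \cite{BKPS,LO07,BBS}.
\end{itemize}
These algorithms do not give generators for $R$.

\subsection{The torus oracle}
Encodings modulo $R$ are not unique, so the quantum algorithm for discrete logarithms does not apply directly in $T_i$. The next lemma removes this difficulty.

\begin{lem}\label{lem:torus}
Let $J\leqslant G$ be perfect, and suppose that $T=J/\Rad(J)$ is simple of Lie type over $\F_q$, in characteristic $p$. If $q$ exceeds a suitable fixed power of $n$, then a torus oracle for $T$ can be implemented in quantum polynomial time.
\end{lem}
\begin{proof}
By \cite{FT,LS}, if $T$ is a composition factor of a finite linear group of degree $d$ in characteristic other than $p$, then $q\leqslant d^{O(1)}$. Every proper normal subgroup of $J$ lies in $\Rad(J)$, and abelian chief factors have dimension at most $n$. Hence $J$ centralises all its abelian chief factors of order prime to $p$.

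It follows that $\Rad(J)$ has a normal $p_1$-complement for every prime $p_1\neq p$. The intersection of these complements is $O_p(J)$. The quotient $\Rad(J)/O_p(J)$ is hypercentral in the perfect group $J/O_p(J)$, so it is central. Its order therefore divides the order $\mu=O(n)$ of the Schur multiplier of $T$.

Let $x,y\in J$ have images with $\bar y=\bar x^i$, where $p\nmid|\bar x|$. The group $M=\gen{x,y}$ is soluble, and its image in $J/O_p(J)$ is an abelian $p'$-group. This image is the $p'$-part of $M/M'$, which we can decompose. In it we solve $y^\mu=x^{i'}$; a solution exists, since $i'=\mu i$ is one. Then $\mu i\equiv i'\pmod{|\bar x|}$, which leaves at most $\mu$ candidates for $i$. We test them with the membership test for $\Rad(J)$. That test also gives $|\bar x|$ from the factorised order of $x$.
\end{proof}

\subsection{Main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
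We keep SLPs for all elements that we construct, and repeat each subroutine often enough to make its error negligible. The algorithm is as follows.
\begin{enumerate}
\item Construct $P$ and the $T_i$, and find their names. For each $i$, take the last term of the derived series of the given subgroup mapping onto $T_i$, and let $J_i$ be its normal closure in $P$. Then $J_i$ is perfect, and $J_i/R_i\cong T_i$, where $R_i=\Rad(J_i)=J_i\cap R$.

\item Theorems \ref{thm:simple} and \ref{thm:others}, with Lemma \ref{lem:torus}, write elements of $J_i$ as SLPs modulo $R_i$. Use Lemma \ref{lem:kernel} to find generators for $R_i$.

\item Let $A_i$ be the group of automorphisms that $P$ induces on $T_i$. For $u\in P$, consider the state $\bigotimes_x|x^uR_i\rangle$, where $x$ runs over the generators of $J_i$. It can be prepared because $R_i$ is soluble and its generators are known. Two such states are equal if the elements have the same image in $A_i$, and are orthogonal otherwise. So $A_i$ is a black box group with oracles for orders and discrete logarithms.

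Given $u\in P$, run the algorithm for $T_i$ inside $A_i$, with target $u$ and with its time bound enforced, and check the result. This decides whether $u$ induces an inner automorphism of $T_i$. If it does, we obtain an SLP for an element of $J_i$ that induces the same automorphism.

\item The index $[A_i:T_i]$ is at most $|\mathrm{Out}(T_i)|=O(n)$. Use step (3) to enumerate the cosets, for every $i$. This gives a permutation representation of $P$ of polynomial degree. Its kernel $P_0$ is the preimage of the socle of $G/R$.

\item Given $g\in G$, apply permutation group algorithms \cite{Ser} to $G/P$ and then to $P/P_0$, to reduce to the case $g\in P_0$. Step (3) gives the component of $g$ in each $T_i$. We thus obtain an SLP with value in $gR$. Use Lemma \ref{lem:kernel} to find generators for $R$.

\item Apply the algorithms for soluble groups to $R$. This completes the SLP for $g$, and gives
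\[
|G|=[G:P]\,[P:P_0]\,|R|\prod_i|T_i|.
\]
\end{enumerate}

Lemma \ref{lem:kernel} applies in steps (2) and (5) for the following reason. The algorithms for the simple groups see their input only through equality tests, orders and least non-negative discrete logarithms. All of these depend only on cosets modulo $R$.

If $g$ is only known to lie in an overgroup, run the same procedure with its time bound enforced, and accept if and only if it returns an SLP with value $g$.

Theorem \ref{thm:simple} is invoked polynomially many times, and only for composition factors of $G$. Everything else takes polynomial time. Finally $q\leqslant2^n$, so $L(q)=\exp(O(\sqrt{n\log n}))$.
\end{proof}

\section{Implementation and performance}

The algorithms have not been implemented. The constant in the exponent of Theorem \ref{thm:simple} grows with the number of variables in Theorem \ref{thm:solve} and is very large, so the results are asymptotic only.

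We have not obtained polynomial time for the groups \eqref{families}. By the proof of Theorem \ref{thm:main}, a polynomial time version of Theorem \ref{thm:simple}, even one that uses the oracles of Theorem \ref{thm:others}, would put the order and membership problems for all black box groups in quantum polynomial time.

\end{document}
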